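# Short proofs of the Dantas–Sidki theorems on self-similar actions of $C_p\wr\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas and Sidki proved that for $d\ge2$ the group $C_p\wr\mathbb Z^d$ has no simple virtual endomorphism whose domain projects onto $\mathbb Z^d$, and hence none of prime degree. They also proved that a certain explicit virtual endomorphism of degree $p^2$ is simple. We give short, elementary proofs of both theorems, based on translating finite supports. The proofs work unchanged with any nontrivial finite abelian group in place of $C_p$.

## 1. Introduction

A *virtual endomorphism* of a group $G$ is a homomorphism $f\colon H\to G$, where $H\le G$ has finite index. Its *degree* is $[G:H]$. It is *simple* if no nontrivial subgroup $K\le H$ is normal in $G$ and satisfies $f(K)\le K$.

We use the following standard correspondence [NS] only to translate results into the language of trees. Fix a right transversal $T$ of $H$. Then $G$ acts on the tree of words over $T$ by

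$$(tw)^g=t'\,w^{g_t},\qquad\text{where } t,t'\in T,\quad Htg=Ht',\quad g_t=f(tgt'^{-1}).\tag{1}$$

The elements $g$, $g_t$, $(g_t)_s,\dots$ are the *states* of $g$. This action is state-closed and transitive on the first level, and it is faithful exactly when $f$ is simple. Conversely, a faithful state-closed action on the $m$-ary tree that is transitive on the first level gives a simple virtual endomorphism of degree $m$.

The result we reprove consists of Theorem 1, Corollary 1 and Theorem 4 of [DS1]. Numbering refers to the arXiv version.

**Main Theorem (Dantas–Sidki).** *Let $p$ be prime, let $C_p=\langle a\rangle$, and let $X=\langle x_1,\dots,x_d\rangle$ be free abelian of rank $d\ge2$. Let $G=C_p\wr X$ be the restricted wreath product, with base group $A$.*

*(a) If $H\le G$ has finite index and $HA=G$, then no homomorphism $f\colon H\to G$ is simple.*

*(b) $G$ has no simple virtual endomorphism of prime degree, and no faithful state-closed action on the $p$-ary tree.*

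*(c) Let $Y=\langle x_1^p,x_2,\dots,x_d\rangle$ and $H=G'Y$, a subgroup of index $p^2$. The assignments*

$$a^{x_1^i-1}\mapsto a^i\quad(1\le i<p),\qquad a^{z-1}\mapsto 1\quad(z\in Y),$$

$$x_1^p\mapsto x_2,\qquad x_j\mapsto x_{j+1}\quad(2\le j<d),\qquad x_d\mapsto x_1$$

*extend to a simple homomorphism $H\to G$.*

### Previous proofs and related results

For (a), Dantas and Sidki first replace $(H,f)$ by a pair compatible with the semidirect decomposition (their Proposition 1). They then reduce to a system of Laurent polynomial equations. They treat this system by unique factorization in two variables, and by an induction on minors of an integer matrix in general (Propositions 2 and 3).

Their proof of (c) uses a direct sum decomposition of the augmentation ideal and four computational lemmas (Lemmas 2–5). These include two minimal counterexample arguments, each with several cases. I know of no shorter proof of (a) or (c) in the literature.

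Bartholdi and Sidki [BS, Proposition 6.1] later gave a general construction of self-similar permutational wreath products; see also the account in [DSS]. For finite abelian $B$ and every $n\ge2$, it yields a faithful, transitive, finite-state self-similar action of $B\wr\mathbb Z^d$ of degree $n|B|$. This gives another proof that *some* simple virtual endomorphism of degree $p^2$ exists.

That construction is extended in [ADO, Section 3]. The map used there keeps the lamps on one coset and erases the rest, and the proof of faithfulness relies on no two lamps being merged. That argument does not give (c) for odd $p$, because the map in (c) adds up the lamps of $p-1$ cosets, and they can cancel.

### What is new

The contribution is the following two simplifications.

* **For (a),** we pass to the quotient of $X$ by a cyclic subgroup. There the element to be controlled is both finitely supported and translation invariant, so it is zero. This one step replaces the unique factorization argument and the induction on minors. No replacement of $(H,f)$ is needed.
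* **For (c),** we define the map on monomials, and before applying it we translate a configuration so that its largest $x_1$-exponent is exactly $1$. The leading layer then cannot cancel. This replaces the decomposition and all four lemmas by a single formula, (6) below.

Neither argument uses a multiplication on the lamp group. So we prove (a) for every nontrivial finite abelian lamp group, and (c) for every such group with any $n\ge2$ in place of the exponent $p$. Section 5 adds a short proof that all the resulting actions are finite-state.

Several ideas are retained from [DS1]: the map in (c), the use of a descent on degrees, and the setup of Section 3. That setup consists of relation (2), the treatment of a non-injective $\alpha$, the submodule $J$ and identity (3). Translation of finite supports is also used, for a different theorem, in [DS2]. The separate rank-one results of [DS1], and its count of the twelve states of one automaton, are not treated here.

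## 2. Notation

Let $B$ be a nontrivial finite abelian group, written additively. For the Main Theorem take $B=\mathbb F_p$.

For a multiplicative abelian group $Q$, let $B[Q]$ be the group of finite sums $\sum_{q\in Q}b_q\,q$ with $b_q\in B$. The *support* of such a sum is $\{q:b_q\neq0\}$. The group $Q$ acts on $B[Q]$ by translation. A nonempty finite set cannot be invariant under a translation of infinite order, so:

> **(S)** If $q\in Q$ has infinite order, $w\in B[Q]$ and $(q-1)w=0$, then $w=0$.

From now on $X=\langle x_1,\dots,x_d\rangle\cong\mathbb Z^d$ with $d\ge2$, and $A=B[X]$. The group $G=B\wr X$ is the set $X\times A$ with product

$$(x,u)(y,v)=(xy,\;yu+v).$$

We regard $X$ and $A$ as subgroups of $G$. If $g\in G$ has image $x$ in $G/A=X$, then $g^{-1}ug=xu$ for all $u\in A$. So the normal subgroups of $G$ contained in $A$ are exactly the translation-invariant subgroups of $A$. We call them *submodules*.

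The subgroup $A$ is the set of elements of finite order in $G$. Hence every virtual endomorphism $f\colon H\to G$ maps $H\cap A$ into $A$.

## 3. Nonexistence

**Theorem A.** *If $H\le G$ has finite index and $HA=G$, then no homomorphism $f\colon H\to G$ is simple.*

*Proof.* The subgroup $I=H\cap A$ is normalized by $H$ and by $A$, hence by $G$. So it is a submodule of finite index in $A$, and in particular nonzero. It suffices to find a nonzero $f$-invariant submodule of $I$.

Since $f(I)\subseteq A$, the map $f$ induces an endomorphism $\alpha$ of $H/I\cong G/A=X$. Since $f$ respects conjugation,

$$f(xu)=\alpha(x)f(u)\qquad(x\in X,\ u\in I).\tag{2}$$

If $\alpha(x)=1$ for some $x\ne1$, then $f$ vanishes on the submodule $(x-1)I$. This submodule is nonzero by (S), and we are done. So assume that $\alpha$ is injective.

As $A/I$ is finite, there is an $m\ge1$ such that $N=\{x^m:x\in X\}$ acts trivially on $A/I$. Then

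$$J=\sum_{y\in N}(y-1)A$$

is a nonzero submodule of $I$. We show that $f(J)\subseteq J$.

Let $1\ne y\in N$ and $u\in A$, and put $w=f((y-1)u)$. Since $d\ge2$, we can choose $z\in N$ with $\langle y,z\rangle\cong\mathbb Z^2$. Both $(y-1)u$ and $(z-1)u$ lie in $I$. Applying $f$ to $(z-1)(y-1)u=(y-1)(z-1)u$ and using (2) gives

$$(\alpha(z)-1)\,w=(\alpha(y)-1)\,f((z-1)u).\tag{3}$$

Thus $\alpha(z)$ fixes the image of $w$ in

$$A/(\alpha(y)-1)A\;\cong\;B\big[X/\langle\alpha(y)\rangle\big].$$

Since $\alpha$ is injective, $\alpha(z)$ has infinite order in $X/\langle\alpha(y)\rangle$. By (S) the image of $w$ is zero, that is, $w\in(\alpha(y)-1)A$. Finally, $\alpha(y)$ is an $m$-th power because $y$ is. So $\alpha(y)\in N$ and $w\in J$. ∎

This proves (a).

*Proof of (b).* Let $f\colon H\to G$ be a simple virtual endomorphism. Its degree factors as

$$[G:H]=[G:HA]\,[A:H\cap A].\tag{4}$$

The first factor exceeds $1$ by Theorem A. The second exceeds $1$ because otherwise $A$ would be a nontrivial $f$-invariant normal subgroup of $G$ contained in $H$. So the degree is composite.

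It remains to check that, for $B=\mathbb F_p$, a faithful state-closed action on the $p$-ary tree would be transitive on the first level. If $A$ fixed that level, the first-level states of its elements would have finite order, and so would lie in $A$. By induction $A$ would fix every level, contradicting faithfulness. So some element of $A$ acts on the first level with order $p$, that is, as a $p$-cycle. ∎

## 4. Existence

Fix $n\ge2$. Let $Y=\langle x_1^n,x_2,\dots,x_d\rangle$, and define $\alpha\colon Y\to X$ by

$$x_1^n\mapsto x_2,\qquad x_j\mapsto x_{j+1}\quad(2\le j<d),\qquad x_d\mapsto x_1 .$$

Every element of $X$ is uniquely $x_1^iy$ with $0\le i<n$ and $y\in Y$. Define an additive map $\mu\colon A\to A$ by

$$\mu(b\,x_1^i\,y)=ib\,\alpha(y)\qquad(b\in B,\ 0\le i<n,\ y\in Y).\tag{5}$$

Then $\mu(yu)=\alpha(y)\mu(u)$ for all $y\in Y$ and $u\in A$.

Let $I\subset A$ now be the submodule of elements whose coefficients sum to zero. The subgroup $H=YI$ has index $n|B|$ in $G$. By the identity just noted,

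$$f\colon H\to G,\qquad f(y,u)=(\alpha(y),\mu(u)),$$

is a homomorphism.

For $B=\mathbb F_p$ and $n=p$ this is the map in (c). Indeed, $a^r$ is the multiplicative notation for $r\in\mathbb F_p[X]$. We have $G'=I$, because the commutators $(x-1)u$ generate $I$ and $G/I$ is abelian. Formula (5) gives $\mu(x_1^i-1)=i$ for $1\le i<p$, and $\mu(z-1)=0$ for $z\in Y$. So (c) is a special case of the next theorem.

**Theorem B.** *The virtual endomorphism $f$ is simple.*

*Proof.* Suppose that $1\ne K\le H$ is normal in $G$ and $f$-invariant. Then $M=K\cap A$ is a submodule of $I$ with $\mu(M)\subseteq M$. It is nonzero: either $K\le A$, or some element of $K$ has image $x\ne1$ in $X$, and its commutators with $A$ give $0\neq(x-1)A\subseteq M$.

For $0\ne w\in A$, define the *$j$-th width* of $w$ as the largest exponent of $x_j$ in its support minus the smallest. Translation does not change widths. Write $s^-=\max(s-1,0)$.

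Take $0\ne w\in M$, with widths $(s_1,\dots,s_d)$. Translate $w$ so that its largest $x_1$-exponent is $1$. It remains in $M$, and

$$w=x_1w_1+w_0+\sum_{1-s_1\le k<0}x_1^k\,w_k,\qquad w_1\ne0,$$

where no $w_k$ involves $x_1$. Let $\widetilde w_k$ be $w_k$ with each variable $x_j$, $2\le j\le d$, renamed $x_{j+1}$, where $x_{d+1}=x_1$. Then $\widetilde w_1\neq0$, and no $\widetilde w_k$ involves $x_2$. By (5),

$$\mu(w)=\widetilde w_1+\sum_{1-s_1\le k<0}(k\bmod n)\;x_2^{\lfloor k/n\rfloor}\,\widetilde w_k .\tag{6}$$

For $k<0$ we have $k\le\lfloor k/n\rfloor<0$. So nothing in the sum can cancel $\widetilde w_1$, and all exponents of $x_2$ in (6) lie in $[-s_1^-,0]$. The other variables have only been renamed. Thus $\mu(w)$ is a nonzero element of $M$ whose widths are, entry by entry, at most

$$(s_d,\ s_1^-,\ s_2,\ \dots,\ s_{d-1}).$$

Performing this step $d$ times gives a nonzero element of $M$ with widths at most $(s_1^-,\dots,s_d^-)$. Continuing, we reach a nonzero element of $M$ whose widths are all zero. Such an element is a single term $bx$ with $b\ne0$. Its coefficients do not sum to zero, which contradicts $M\subseteq I$. ∎

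This completes the proof of the Main Theorem.

## 5. Two consequences

The first consequence also follows by combining [DS1] with [BS].

**Corollary.** *For $d\ge2$, the degrees of the simple virtual endomorphisms of $C_p\wr\mathbb Z^d$ are exactly $2p,3p,4p,\dots$*

*Proof.* In (4) both factors exceed $1$, and the second is a power of $p$. So every degree is $np$ for some $n\ge2$. Theorem B realizes each of these numbers. ∎

For the map in (c), finite-stateness is checked in [DS1, Theorem 5] when $p=d=2$, by listing the states. Formula (5) gives it in general.

**Proposition.** *Let $f$ be as in Theorem B, and take the transversal $T=\{(x_1^i,b):0\le i<n,\ b\in B\}$, where $b$ stands for $b\cdot1\in A$. In the action (1), every element of $G$ has finitely many states.*

*Proof.* For $r\ge1$, let $D_r\subset X$ be the set of monomials with all exponents in $[-r,r]$. Let $S_r$ be the finite set of pairs $(x,u)\in G$ with $x\in D_r$ and $u$ supported in $D_r$. Every element of $G$ lies in some $S_r$. So it suffices to show that $g\in S_r$ implies $g_t\in S_r$ for all $t\in T$.

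Write $g=(x,u)$, $t=(x_1^i,b)$ and $t'=(x_1^j,c)$ in (1). Then

$$g_t=\Big(\alpha\big(x_1^{i-j}x\big),\ \mu\big(x_1^{-j}(bx+u-c)\big)\Big).$$

Each monomial to which $\alpha$ or $\mu$ is applied here has $x_1$-exponent $k$ with $|k|\le r+n-1\le nr$. Its other exponents lie in $[-r,r]$. On exponents, both maps replace $k$ by $\lfloor k/n\rfloor\in[-r,r]$ and then permute the coordinates cyclically. Hence $g_t\in S_r$. ∎
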